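\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\Pk}{\mathrm{Pk}}
\newcommand{\Cloc}{\mathcal{C}^{\mathrm{locate}}_{\boldsymbol{a}}}
\newcommand{\Cali}{\mathcal{C}^{\mathrm{align}}_{\boldsymbol{b}}}
\newcommand{\Cret}{\mathcal{C}^{\mathrm{retrieve}}_{\boldsymbol{c}}}
\newcommand{\Crec}{\mathcal{C}^{\mathrm{recover}}_{\boldsymbol{d}}}

\begin{document}

\title{Asymptotically optimal permutation codes correcting burst and localized unstable deletions}
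\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unstable deletion removes an entry of a permutation and ranks the survivors again, so that both the coordinate and the value of the entry are lost. For a burst of at most $s\ge2$ such deletions, with $s$ fixed, sphere packing requires $(s+1)\log n-o(1)$ bits of redundancy, whereas the greedy argument uses $(s+2)\log n+O(1)$ bits. We show that the sphere-packing coefficient is the true one, by constructing codes with redundancy $(s+1)\log n+O(\log\log n)$ and a polynomial-time decoder. More generally, a fixed number $t$ of unstable deletions inside an unknown window of any length $s$ can be corrected with redundancy $(t+1)\log n+O(\log s+\log\log n)$, and we prove that $(t+1)\log n+(t-1)\log s-O(1)$ bits are necessary. The construction adapts the rank projection that Sun, Zhang, and Ge used for stable deletions. Ranking every entry against a distant part of the permutation turns unstable deletions into stable ones.
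\end{abstract}

\section{Introduction}

In the \emph{rank modulation scheme} for flash memories \cite{Jiang}, a group of $n$ cells stores the permutation formed by the order of their charge levels. Gabrys et al. \cite{Gabrys} introduced two models for the loss of a cell. After a \emph{stable} (symbol-invariant) deletion, the surviving cells keep their ranks. After an \emph{unstable} (permutation-invariant) deletion, only their relative order can be read. For instance, losing the third cell of $(4,1,2,5,3)$ gives $(4,1,5,3)$ in the first model and $(3,1,4,2)$ in the second. The missing symbol is visible in the first output and hidden in the second.

A single deletion is well understood. The optimal redundancy is $\log n$ in the stable model \cite{Levenshtein} and $2\log n+O(1)$ in the unstable model \cite{Gabrys}. Since neighboring cells tend to fail together, much of the later work concerns clustered deletions. We study two kinds of clusters:
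\begin{itemize}
\item a \emph{burst} of length at most $s$, in which at most $s$ consecutive entries are deleted;
\item \emph{$(t,s)$-localized deletions}, in which at most $t$ entries are deleted, all from one window of $s$ consecutive coordinates.
\end{itemize}

For a burst of stable deletions, Chee et al. \cite{Chee20} constructed codes with redundancy $O(\log n)$. Sun, Zhang, and Ge \cite{SZG} and Wang et al. \cite{WangBurst} reduced this to $\log n+O(\log\log n)$, whose leading term is optimal. Codes for a burst of unstable deletions go back to \cite{Chee15,Chee20}, but here the leading term has remained undetermined, and the model is left for future research in \cite{SZG}. For fixed $s\geq2$, we know of no construction or existence proof with a coefficient of $\log n$ below the value $s+2$ given by the greedy argument.

In this paper we determine the leading term for both kinds of clusters. For fixed $s$, the optimal redundancy for a burst of at most $s$ unstable deletions is
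\begin{equation*}
(s+1)\log n+O(\log\log n).
\end{equation*}
Our codes are thus larger than the greedy guarantee by a factor $n^{1-o(1)}$, and are within a polylogarithmic factor of the largest possible size. For $(t,s)$-localized unstable deletions with fixed $t$, the optimal redundancy is $(t+1)\log n+O(\log s+\log\log n)$ for every window length $s$.

Our starting point is the key idea of \cite{SZG}. One first confines the error to a short block, and then replaces the symbols by their ranks in a set known to the decoder, so that checksums with a small modulus suffice. In \cite{SZG} this set is the content of the block itself. With unstable deletions that content is unknown, and entries change their values throughout the permutation. We rank against a distant segment instead, which we call a \emph{frame}. Because the error may hit any given frame, we need two frames and must pay twice for every checksum that uses one. Frames can therefore serve only for the cheap checksums. The main cost of $t\log n$ bits is paid once, for alternating sums of the original entries, and we show that these sums withstand the change of values.

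Section \ref{Sec:pre} gives the definitions, earlier results, and two tools. Section \ref{Sec:frame} develops the general construction. We apply it to bursts in Section \ref{Sec:burst} and to localized deletions in Section \ref{Sec:local}. Section \ref{Sec:bound} proves the lower bound on the redundancy, and Section \ref{Sec:concl} lists what remains open.

\section{Preliminaries}\label{Sec:pre}

We write $[i,j]=\{i,i+1,\ldots,j\}$ and $[n]=[1,n]$. Vectors are set in bold, $\|\cdot\|$ is the maximum norm, and $\log$ has base $2$. The set of permutations of $[n]$ is $S_n$. For a vector $\bu$ with distinct entries, its \emph{permutation projection} $\beta(\bu)$ is obtained by replacing the $k$-th smallest entry with $k$, for every $k$. Throughout, $1\le t\le s\le n$, and $n$ is sufficiently large.

\subsection{Permutation codes}

\begin{definition}[Unstable deletions]
For $\bs\in S_n$ and $I\subseteq[n]$, the result of \emph{unstable deletions} in $I$ is
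\begin{equation*}
\bs\ominus I=\beta\big((\sigma_j)_{j\in[n]\setminus I}\big)\in S_{n-|I|}.
\end{equation*}
The set $I$ is \emph{$(t,s)$-admissible}, or just \emph{admissible}, if $|I|\le t$ and $I$ lies in an interval of length $s$.
\end{definition}

\begin{example}\label{ex:del}
Let $\bs=(4,7,1,6,3,8,2,5)$. Then $\bs\ominus\{3,4\}=(3,5,2,6,1,4)$ and $\bs\ominus\{3,5\}=(2,5,4,6,1,3)$. Both sets are $(2,3)$-admissible, and the first is a burst.
\end{example}

\begin{definition}
A code $\mathcal{C}\subseteq S_n$ is a \emph{$(t,s)$-LUD permutation code} if $\bs\ominus I\ne\bs'\ominus I'$ for all distinct $\bs,\bs'\in\mathcal{C}$ and all admissible $I,I'$. Two weaker notions are defined in the same way.
\begin{itemize}
\item For an \emph{$^{\le}s$-BUD permutation code}, $I$ and $I'$ range over the intervals of length at most $s$.
\item For a code correcting \emph{$(t,s)$-localized unstable erasures}, the coordinates are known, so only admissible sets $I=I'$ are considered.
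\end{itemize}
The \emph{redundancy} of $\mathcal{C}$ is $\log(n!/|\mathcal{C}|)$.
\end{definition}

Every $(s,s)$-LUD permutation code is an $^{\le}s$-BUD permutation code. Our proofs analyze the following configuration.

\begin{definition}
A \emph{collision} is a tuple $(\bs,\bs',I,I')$ with $\bs,\bs'\in S_n$ and nonempty admissible sets $I,I'$ such that $\bs\ominus I=\bs'\ominus I'$. In this case $|I|=|I'|$, and we denote by $\varphi$ the increasing bijection from $[n]\setminus I'$ to $[n]\setminus I$.
\end{definition}

Deleting at most $t$ entries lowers each surviving value by an amount in $[0,t]$. This gives the following.

\begin{observation}\label{obs:phi}
In a collision, for all $j,k\notin I'$, we have $\sigma'_j\le\sigma'_k$ if and only if $\sigma_{\varphi(j)}\le\sigma_{\varphi(k)}$, and $|\sigma'_j-\sigma_{\varphi(j)}|\le t$. If an interval $B$ contains $I\cup I'$, then $\varphi$ is the identity outside $B$ and maps $B\setminus I'$ onto $B\setminus I$.
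\end{observation}

\subsection{Previous results}

In this subsection the number of deletions is fixed.

\subsubsection{Stable deletions}
\begin{itemize}
\item {\it A burst}: The codes of Sun, Zhang, and Ge \cite{SZG} locate the burst approximately and apply checksums to the permutation projection of the block containing it. As in \cite{Chee20}, the checksums are added up over two staggered families of blocks. We keep this architecture. For a burst of exactly $s$ stable deletions, redundancy $\log n+O(1)$ was later achieved in \cite{SLZG}.
\item {\it Arbitrary coordinates}: Wang et al. \cite{WangMulti} corrected $t$ stable deletions with redundancy $(3t-1)\log n+o(\log n)$ by protecting the successor of each symbol.
\item {\it Fixed alphabets}: Lenz and Polyanskii \cite{Lenz} and Bitar et al. \cite{Bitar} located burst and localized deletions through a Varshamov--Tenengol'ts type checksum on the occurrences of a pattern. Our Step 1 is a version of this idea. Recent results on bursts and substring edits \cite{YeGe,EnGad} concern errors that leave the other symbols unchanged, and so do not cover unstable deletions.
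\end{itemize}

\subsubsection{Unstable deletions}
\begin{itemize}
\item {\it A single deletion}: The asymptotically optimal codes of Gabrys et al. \cite{Gabrys} constrain the ascents of both a permutation and its inverse.
\item {\it A burst}: Codes with efficient decoders were constructed in \cite{Chee15,Chee20}.
\item {\it Arbitrary coordinates}: Wu et al. \cite{Wu} showed that the largest code correcting $t$ unstable deletions has size $\Omega(n!\log n/n^{3t})$ and $O(n!/n^t)$. They gave a polynomial-time syndrome of $(6t-2)\log n+O(1)$ bits, and systematic codes with redundancy $(7t-1)\log n+O(1)$.
\item {\it The greedy bound}: There are $O(ns^{t-1})$ admissible sets, and $\bs'$ is determined by $\bs'\ominus I'$, the set $I'$, and the deleted values. Each permutation therefore collides with $O(n^{t+2}s^{2t-2})$ others. A greedy choice gives a $(t,s)$-LUD permutation code with redundancy at most
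\begin{equation}\label{eq:greedy}
(t+2)\log n+2(t-1)\log s+O(1).
\end{equation}
\end{itemize}

\subsection{Two tools}

The first tool combines two standard devices: describing a word by its adjacent pairs \cite{Ukkonen,WangMulti}, and comparing nearly equal sets by symmetric functions \cite{Graham}.

\begin{definition}\label{def:pairs}
Let $T\le Q$ be positive integers and let $q$ be the smallest prime above $(Q+2)^2$. For $\bu\in[Q]^m$, put $u_0=0$ and $u_{m+1}=Q+1$, and let $M(\bu)$ be the multiset of the pairs $(u_i,u_{i+1})$, $0\le i\le m$. Identify a pair $(x,y)$ with the element $(Q+2)x+y$ of $\mathbb{F}_q$. For a multiset $M$ of pairs, define
\begin{equation*}
\Phi(M)=\Big(\sum_{z\in M}z,\ \sum_{z\in M}z^2,\ \ldots,\ \sum_{z\in M}z^T\Big)\in\mathbb{F}_q^T.
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:pairs}
Let $\bu,\bu'\in[Q]^m$, and let $M,M'$ be multisets of pairs with $|M|=|M'|$.
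\begin{itemize}
\item[(a)] If $\bu$ and $\bu'$ have a common subsequence of length $m-d$, then $|M(\bu)\setminus M(\bu')|\le3d$.
\item[(b)] If $|M\setminus M'|\le T$ and $\Phi(M)=\Phi(M')$, then $M=M'$.
\item[(c)] If $\bu$ has at most one pair of equal entries and $M(\bu)=M(\bu')$, then $\bu=\bu'$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) We pass from $\bu$ to $\bu'$ by $d$ deletions, each destroying two pairs, and $d$ insertions, each destroying one.

(b) The multisets $M\setminus M'$ and $M'\setminus M$ have the same size, which is at most $T<q$, and the same first $T$ power sums. By Newton's identities they are the roots of the same monic polynomial. Being disjoint, both are empty.

(c) Read $\bu'$ from the initial symbol $0$ by following the pairs of $M(\bu)$. A symbol that occurs once in $\bu$ has only one possible successor, which settles the case of distinct entries. Otherwise write $\bu=(\boldsymbol{x},a,\boldsymbol{y},a,\boldsymbol{z})$. Then $\bu'$ starts with $(\boldsymbol{x},a)$. If it continued along $\boldsymbol{z}$, it would reach $Q+1$ without using all the pairs. So it continues with $(\boldsymbol{y},a)$ and then with $\boldsymbol{z}$.
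\end{IEEEproof}

The second tool is Hoeffding's inequality for sampling without replacement.

\begin{lemma}[Theorems 2 and 4, \cite{Hoeffding}]\label{lem:hoeffding}
Let $X$ be the sum of $m$ terms drawn uniformly without replacement from a finite list of numbers in the real interval from $-\Lambda$ to $\Lambda$. Then for $x>0$,
\begin{equation*}
\mathbf{Pr}\big(|X-\mathbf{E}X|\ge x\big)\le2\exp\big(-x^2/(2m\Lambda^2)\big).
\end{equation*}
\end{lemma}

\section{Retrieve the missing symbols through a frame}\label{Sec:frame}

Our codes consist of four constraints. Given a collision between two codewords, we prove that the codewords are equal in four steps.

$\bullet$ Step 1. Confine both sets of deleted coordinates to one short block.

$\bullet$ Step 2. Align the two permutations inside this block, using ranks against a frame.

$\bullet$ Step 3. Retrieve the ranks of the missing symbols against the frame.

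$\bullet$ Step 4. Recover the order of the entries that have equal rank.

Step 1 costs about $\log n$ bits, Step 3 costs about $t\log n$ bits, and the other two steps are cheap. The codes of the next two sections differ only in the weights used in Step 3, so we first isolate the properties that these weights need.

\begin{definition}\label{def:weight}
Let $\Lambda$ be a positive integer. A map $\bh:\mathbb{Z}^+\to\mathbb{Z}^t$ is a \emph{$(t,s,\Lambda)$-weight} if
\begin{itemize}
\item[(W1)] $\bh(j+s)=-\bh(j)$ and $\|\bh(j)\|\le\Lambda$ for all $j$;
\item[(W2)] $\max_{j\in I}|d_j|\le\Lambda\,\|\sum_{j\in I}d_j\bh(j)\|$ for all nonempty admissible $I$ and all integers $d_j$.
\end{itemize}
\end{definition}

For the rest of this section, fix such a weight and set
\begin{equation*}
K=100s\Lambda\lceil\log n\rceil,\qquad P=K^3,\qquad Q=2K^8,\qquad T=3t+6.
\end{equation*}
We assume $K\le n^{1/20}$, and take $q$ and $\Phi$ from Definition \ref{def:pairs}. All implied constants in this section are absolute.

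The \emph{blocks} are the intervals $B_k=[(k-1)P+1,(k+1)P]\cap[n]$ for $1\le k\le\lceil n/P\rceil$. Every interval of length at most $P$ in $[n]$ lies in a block, and distinct blocks whose indices have the same parity are disjoint. The two \emph{frames} are the first $\lfloor n/3\rfloor$ and the last $\lfloor n/3\rfloor$ coordinates. Since $2P\le n/3$, no block meets both frames.

A coordinate $j\in[s+1,n-s]$ is a \emph{peak} of $\bs$ if $\sigma_j$ is the largest of $\sigma_{j-s},\ldots,\sigma_{j+s}$. Let $\Pk(\bs)$ be the set of peaks. Any two peaks are at distance at least $s+1$.

\begin{definition}\label{def:good}
A permutation $\bs\in S_n$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] Every interval of $K^2$ coordinates contains a peak.
\item[(G2)] For each frame $F$, every interval of $K$ values contains $\sigma_f$ for some $f\in F$.
\item[(G3)] Every block contains at most one pair $\{j,k\}$ of distinct coordinates with $|\sigma_j-\sigma_k|<K$.
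\item[(G4)] $\|\sum_{j:\,\sigma_j\in V}\bh(j)\|\le K\sqrt{|V|}$ for every interval $V\subseteq[n]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
At least half of the permutations in $S_n$ are good.
\end{lemma}

\begin{IEEEproof}
We show that a uniformly random $\bs$ violates each condition with probability $o(1)$.

An interval of $K^2$ coordinates contains $K$ disjoint intervals of length $2s+1$. Their centers are peaks independently, each with probability $1/(2s+1)$. So (G1) fails with probability at most $ne^{-K/(3s)}=o(1)$.

A frame has at least $n/4$ coordinates, so $K$ given values all avoid it with probability at most $(3/4)^K$. Thus (G2) fails with probability at most $2n(3/4)^K=o(1)$.

For (G3), fix two distinct pairs of coordinates and expose their three or four values one by one, a shared coordinate first. The later value in each pair has at most $2K$ choices close to the earlier one, out of at least $n-3$. So (G3) fails with probability at most
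\begin{equation*}
n(2P)^4(4K/n)^2=256K^{14}/n=o(1).
\end{equation*}

For (G4), the set $\{j:\sigma_j\in V\}$ is a uniformly random subset of $[n]$ of size $|V|$. By (W1), any $2s$ consecutive weights add up to zero. Hence each component of the sum in (G4) has expectation at most $2s\Lambda\le K/2$ in absolute value. For nonempty $V$, apply Lemma \ref{lem:hoeffding} with $x=K\sqrt{|V|}/2$. A union bound over the intervals and the components shows that (G4) fails with probability at most $2n^3\exp(-K^2/(8\Lambda^2))=o(1)$.
\end{IEEEproof}

\subsection{Step 1: Confine the deleted coordinates to one block}

Peaks depend only on the relative order of nearby entries, so unstable deletions preserve all peaks away from the error.

\begin{definition}
For $\boldsymbol{a}=(a_1,a_2)\in\mathbb{Z}_9\times\mathbb{Z}_{6n}$, let $\Cloc$ be the set of good permutations $\bs$ with
\begin{equation*}
|\Pk(\bs)|\equiv a_1\pmod 9,\qquad\sum_{j\in\Pk(\bs)}j\equiv a_2\pmod{6n}.
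\end{equation*}
\end{definition}

\begin{lemma}\label{lem:locate}
If $(\bs,\bs',I,I')$ is a collision with $\bs,\bs'\in\Cloc$, then $I\cup I'$ is contained in a block.
\end{lemma}

\begin{IEEEproof}
Let $i=\min I$, $i'=\min I'$, and $t'=|I|$. By symmetry assume $\ell=i'-i\ge0$. It suffices to show $\ell+s\le P$, and we may assume $\ell\ge3s$.

We have $\varphi(k)=k$ for $k<i$ and for $k\ge i'+s$, and $\varphi(k)=k+t'$ for $i+s\le k<i'$. So the two permutations have the same peaks below $i-s$ and from $i'+2s$ on. Also, a coordinate $j$ in the middle interval $[i+2s,i'-s-1]$ is a peak of $\bs'$ if and only if $j+t'$ is a peak of $\bs$. Let $m$ be the number of peaks of $\bs'$ in the middle interval. Then
\begin{equation*}
m\le\Big\lceil\frac{\ell-3s}{s+1}\Big\rceil\le\frac{\ell}{s+1}.
\end{equation*}

The remaining peaks of $\bs$ lie in $[i-s,i+2s+t'-1]$ and $[i'-s+t',i'+2s-1]$. Let their numbers be $x$ and $y$. The remaining peaks of $\bs'$ lie in $[i-s,i+2s-1]$ and $[i'-s,i'+2s-1]$. Let their numbers be $x'$ and $y'$. These four intervals have length at most $4s$, so $x,y,x',y'\in[0,4]$. The first congruence then gives $x-x'=y'-y$. Call this number $e$, so that $|e|\le4$.

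Replacing each remaining peak by $i$ or $i'$, according to its interval, changes it by at most $3s$. Hence
\begin{equation*}
\sum_{j\in\Pk(\bs)}j-\sum_{j\in\Pk(\bs')}j=t'm-e\ell+\eta,\qquad|\eta|\le48s.
\end{equation*}
The absolute value of this difference is at most $5\ell+48s<6n$, so it is zero by the second congruence.

If $e\ge1$, then $0\le s\ell/(s+1)-\ell+48s$, and so $\ell\le48s(s+1)$. If $e\le0$, then $m\le48s$, and (G1) gives $\ell-3s<(48s+1)K^2$. In both cases $\ell+s\le53sK^2\le P$.
\end{IEEEproof}

\subsection{Step 2: Align the permutations inside the block}

The following map takes the place of the permutation projection of a block in \cite{SZG}.

\begin{definition}
The \emph{frame projection} of $\bs$ with respect to a frame $F$ is the vector $\bw=(w_1,\ldots,w_n)$ with
\begin{equation*}
w_j=|\{f\in F:\sigma_f\le\sigma_j\}|.
\end{equation*}
A \emph{class} of $\bw$ is a nonempty set of the form $\{j:w_j=v\}$.
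\end{definition}

\begin{example}
For $\bs=(4,7,1,6,3,8,2,5)$ and $F=\{7,8\}$, we get $\bw=(1,2,0,2,1,2,1,2)$. Ranking $\bs\ominus\{3,4\}=(3,5,2,6,1,4)$ against its last two entries gives $(1,2,1,2,1,2)$. This is $\bw$ after two \emph{stable} deletions in $\{3,4\}$.
\end{example}

\begin{observation}\label{obs:class}
The values of $\bs$ on a class form an interval, in which only the smallest value can belong to a coordinate of $F$. If $\bs$ is good, then by (G2) every class has at most $K$ elements, and $w_j=w_k$ implies $|\sigma_j-\sigma_k|<K$.
\end{observation}

The alphabet of $\bw$ is still large. We shrink it on each block by reducing modulo a suitable prime, as in the hashing scheme of \cite{FKS}. For a block $B$, the product of the positive differences between elements of $\{w_j:j\in B\}$ is at most $n^{2P^2}$. It thus has at most $2P^2\log n\le K^7$ prime divisors. The interval $[K^8+1,2K^8]$ contains $\Omega(K^8/\log K)$ primes, so one of them divides none of these differences.

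\begin{definition}\label{def:tag}
For a frame $F$ and a block $B$, let $p$ be the smallest prime in $[K^8+1,Q]$ such that reduction modulo $p$ is injective on the set $\{w_j:j\in B\}$. Let $\bu=(u_j)_{j\in B}$, where $u_j\in[p]$ and $u_j\equiv w_j\pmod p$. Define
\begin{equation*}
\mathrm{Tag}_F(\bs,B)=\big(p,\Phi(M(\bu))\big)\in\mathbb{F}_q^{T+1}.
\end{equation*}
Let $\boldsymbol{b}$ consist of four vectors $\boldsymbol{b}_{F,\epsilon}\in\mathbb{F}_q^{T+1}$, indexed by the frames $F$ and by $\epsilon\in\{0,1\}$. Let $\Cali$ be the set of good permutations $\bs$ with
\begin{equation*}
\sum_{k\equiv\epsilon\ (\mathrm{mod}\ 2)}\mathrm{Tag}_F(\bs,B_k)=\boldsymbol{b}_{F,\epsilon}\qquad\text{for all }F\text{ and }\epsilon.
\end{equation*}
\end{definition}

In Lemmas \ref{lem:align}, \ref{lem:retrieve}, and \ref{lem:recover}, we fix a collision $(\bs,\bs',I,I')$ such that $I\cup I'$ lies in a block $B$. We also fix a frame $F$ disjoint from $B$, and let $\bw,\bw'$ be the frame projections of $\bs,\bs'$ with respect to $F$. Since $\varphi$ is the identity on $F$, Observation \ref{obs:phi} gives
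\begin{equation}\label{eq:stable}
w'_j=w_{\varphi(j)}\qquad\text{for all }j\notin I'.
\end{equation}

\begin{lemma}\label{lem:align}
If $\bs,\bs'\in\Cali$, then the following hold.
\begin{itemize}
\item[(i)] There is a prime $p>K^8$ with $w_j\equiv w'_j\pmod p$ for all $j\in B$.
\item[(ii)] For all $j\notin I'$, we have $w_j=w'_j$ and $|\sigma_j-\sigma'_j|\le2K$.
\item[(iii)] There is a set $D$ with $I'\subseteq D\subseteq B$ and $|D\setminus I'|\le2$ such that $\bs\ominus D=\bs'\ominus D$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
By (\ref{eq:stable}), $\bw$ and $\bw'$ agree outside $B$. So the tags agree on every other block whose index has the same parity as that of $B$. It follows that $\mathrm{Tag}_F(\bs,B)=\mathrm{Tag}_F(\bs',B)$. Since $Q<q$, both permutations use the same prime $p$ on $B$. Let $\bu,\bu'$ be their reduced words.

By (\ref{eq:stable}), the restriction of $\bu$ to $B\setminus I$ equals that of $\bu'$ to $B\setminus I'$. Lemma \ref{lem:pairs}(a) and (b) give $M(\bu)=M(\bu')$. If $u_j=u_k$, then $w_j=w_k$ by the choice of $p$, and so $|\sigma_j-\sigma_k|<K$. By (G3), $\bu$ has at most one pair of equal entries. Lemma \ref{lem:pairs}(c) gives $\bu=\bu'$, which is (i).

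Let $j\in B\setminus I'$. Then $\varphi(j)\in B$ and $w_{\varphi(j)}=w'_j\equiv w_j\pmod p$. By the choice of $p$,
\begin{equation*}
w_{\varphi(j)}=w'_j=w_j.
\end{equation*}
The same holds for $j\notin B$. Thus $|\sigma_{\varphi(j)}-\sigma_j|<K$ for all $j\notin I'$, and Observation \ref{obs:phi} gives $|\sigma'_j-\sigma_j|\le t+K\le2K$. This proves (ii).

Finally, if $\varphi(j)\ne j$, then $\{j,\varphi(j)\}$ is the one pair in $B$ allowed by (G3). So at most two coordinates satisfy $\varphi(j)\ne j$. Adding them to $I'$ gives a set $D$ outside which $\varphi$ is the identity, and (iii) follows.
\end{IEEEproof}

\subsection{Step 3: Retrieve the ranks of the missing symbols}

Suppose the value of one entry moves by $d$. In the sum $\sum_j\sigma_j\bh(j)$, its own term changes linearly in $d$. The entries that it passes each move by one, but by (G4) their total contribution is only of order $K\sqrt{|d|}$. The sum can therefore remain unchanged only if the move is short.

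\begin{definition}
For $\boldsymbol{c}\in\mathbb{Z}_{Kn}^t$, let $\Cret$ be the set of good permutations $\bs$ with
\begin{equation}\label{eq:sum}
\sum_{j=1}^n\sigma_j\bh(j)\equiv\boldsymbol{c}\pmod{Kn}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:retrieve}
If $\bs,\bs'\in\Cali\cap\Cret$, then $\bw=\bw'$.
\end{lemma}

\begin{IEEEproof}
Take $D$ from Lemma \ref{lem:align}, so that $|D|\le t+2\le3s$. Put $d_j=\sigma'_j-\sigma_j$ and $\Delta=\max_j|d_j|$.

For $j\notin D$, let $\rho_j$ be the rank of $\sigma_j$ among the entries of $\bs$ outside $D$. By Lemma \ref{lem:align}(iii), $\bs'$ gives the same ranks. For $x\in D$, let $r_x=|\{j\notin D:\sigma_j<\sigma_x\}|$, and define $r'_x$ from $\bs'$ in the same way. Both $\sigma_x-r_x$ and $\sigma'_x-r'_x$ lie in $[1,|D|]$, so
\begin{equation}\label{eq:r}
|r'_x-r_x|\le\Delta+|D|.
\end{equation}
For $j\notin D$, we have $\sigma_j=\rho_j+|\{x\in D:r_x<\rho_j\}|$, and likewise for $\bs'$. Setting
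\begin{equation*}
J_x=\big\{j\notin D:\min(r_x,r'_x)<\rho_j\le\max(r_x,r'_x)\big\},
\end{equation*}
we obtain
\begin{equation}\label{eq:dj}
d_j=-\sum_{x\in D:\ j\in J_x}\mathrm{sgn}(r'_x-r_x)\qquad\text{for }j\notin D.
\end{equation}

In particular $|d_j|\le|D|$ outside $D$, while $|d_j|\le n$ on $D$. So $\|\sum_jd_j\bh(j)\|\le2|D|\Lambda n<Kn$, and by (\ref{eq:sum}) this sum is zero over the integers. Substituting (\ref{eq:dj}) gives
\begin{equation}\label{eq:balance}
\sum_{x\in I'}d_x\bh(x)=\sum_{x\in D}\mathrm{sgn}(r'_x-r_x)\sum_{j\in J_x}\bh(j)-\sum_{x\in D\setminus I'}d_x\bh(x).
\end{equation}

We claim that $\Delta\le K^6$. We may assume $\Delta>2K$, and then Lemma \ref{lem:align}(ii) shows that $\Delta=\max_{x\in I'}|d_x|$. Each $J_x$ has the form $\{j:\sigma_j\in V\}\setminus D$ for an interval $V$. By (\ref{eq:r}), we can choose $V$ with $|V|\le\Delta+2|D|\le4\Delta$. So (G4) and (W1) give
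\begin{equation*}
\Big\|\sum_{j\in J_x}\bh(j)\Big\|\le2K\sqrt{\Delta}+|D|\Lambda\le3K\sqrt{\Delta}.
\end{equation*}
The last sum in (\ref{eq:balance}) has at most two terms, each of norm at most $2K\Lambda$. Hence the right side of (\ref{eq:balance}) has norm at most
\begin{equation*}
9sK\sqrt{\Delta}+4K\Lambda\le K^2\sqrt{\Delta}.
\end{equation*}
Applying (W2) to the left side gives $\Delta\le\Lambda K^2\sqrt{\Delta}$. Thus $\Delta\le\Lambda^2K^4\le K^6$, as claimed.

Now let $x\in I'$. Since $F\cap D=\varnothing$, we have $w_x=|\{f\in F:\rho_f\le r_x\}|$ and $w'_x=|\{f\in F:\rho_f\le r'_x\}|$. Therefore
\begin{equation*}
|w_x-w'_x|\le|r_x-r'_x|\le K^6+3s<K^8,
\end{equation*}
and Lemma \ref{lem:align}(i) forces $w_x=w'_x$. The other coordinates agree by Lemma \ref{lem:align}(ii).
\end{IEEEproof}

\subsection{Step 4: Recover the order inside the classes}

Only the order inside the classes meeting $D$ is still undetermined. The members of these classes are scattered over $[n]$, and naming one by its coordinate would cost $\log n$ bits. However, $\bw$ is now common to both permutations, so we can derive shorter names from it.

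Define a graph on $[n]$ in which distinct $j,k$ are adjacent if there are $j^*,k^*\in[n]$ with
\begin{equation*}
w_j=w_{j^*},\qquad w_k=w_{k^*},\qquad|j^*-k^*|<2P.
\end{equation*}
For a good permutation, Observation \ref{obs:class} shows that every degree is below $K\cdot4P\cdot K\le Q$. Color the vertices $1,2,\ldots,n$ in turn, each with the least positive integer not used by an earlier neighbor. This gives a proper coloring with colors in $[Q]$ that depends only on $\bw$.

\begin{definition}
For a good permutation $\bs$, a frame $F$, and a class $C$ of the frame projection, let $\boldsymbol{\kappa}_F(\bs,C)$ list the colors of the coordinates $j\in C$ in increasing order of $\sigma_j$. Let $\boldsymbol{d}$ consist of two vectors $\boldsymbol{d}_F\in\mathbb{F}_q^T$. Let $\Crec$ be the set of good permutations $\bs$ with
\begin{equation*}
\sum_{C}\Phi\big(M(\boldsymbol{\kappa}_F(\bs,C))\big)=\boldsymbol{d}_F\qquad\text{for both frames }F.
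\end{equation*}
\end{definition}

\begin{lemma}\label{lem:recover}
If $\bs,\bs'\in\Cali\cap\Cret\cap\Crec$, then $\bs=\bs'$.
\end{lemma}

\begin{IEEEproof}
By Lemma \ref{lem:retrieve}, the two permutations have the same classes and the same coloring. Since $w_j<w_k$ implies both $\sigma_j<\sigma_k$ and $\sigma'_j<\sigma'_k$, it suffices to show that they order each class in the same way. For the classes disjoint from $D$, this is Lemma \ref{lem:align}(iii).

Let $M$ and $M'$ be the multiset unions of $M(\boldsymbol{\kappa}_F(\bs,C))$ and of $M(\boldsymbol{\kappa}_F(\bs',C))$, respectively, over the classes $C$ meeting $D$. Then $|M|=|M'|$. Canceling the other classes from the constraint gives $\Phi(M)=\Phi(M')$. The two words of a class $C$ have a common subsequence of length $|C\setminus D|$, so Lemma \ref{lem:pairs}(a) gives $|M\setminus M'|\le3|D|\le T$. By Lemma \ref{lem:pairs}(b), $M=M'$.

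As $D\subseteq B$, all coordinates in the classes meeting $D$ are pairwise adjacent, and so have distinct colors. For each such class $C$, the multiset $M(\boldsymbol{\kappa}_F(\bs,C))$ thus consists exactly of the pairs in $M$ that contain a color of $C$. The same is true for $\bs'$. Lemma \ref{lem:pairs}(c) gives $\boldsymbol{\kappa}_F(\bs,C)=\boldsymbol{\kappa}_F(\bs',C)$. Since the colors on $C$ are distinct, the two orders on $C$ coincide.
\end{IEEEproof}

\subsection{Summary of this section}

\begin{theorem}\label{thm:general}
Let $\bh$ be a $(t,s,\Lambda)$-weight with $K=100s\Lambda\lceil\log n\rceil\le n^{1/20}$. Then, for all $\boldsymbol{a},\boldsymbol{b},\boldsymbol{c},\boldsymbol{d}$,
\begin{equation*}
\mathcal{C}(\bh;\boldsymbol{a},\boldsymbol{b},\boldsymbol{c},\boldsymbol{d})=\Cloc\cap\Cali\cap\Cret\cap\Crec
\end{equation*}
is a $(t,s)$-LUD permutation code. For some choice of these parameters, its redundancy is at most $(t+1)\log n+O(t\log K)$. Given the parameters and $\bh$, it can be decoded in time $n^{O(t)}$.
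\end{theorem}

\begin{IEEEproof}
In a collision between two codewords, $I\cup I'$ lies in a block by Lemma \ref{lem:locate}. The codewords are then equal by Lemma \ref{lem:recover}.

As the parameters vary, the codes partition the good permutations into at most $54n\cdot q^{4(T+1)}\cdot(Kn)^t\cdot q^{2T}$ parts. By Lemma \ref{lem:good}, the largest part has redundancy at most
\begin{equation*}
1+\log(54n)+t\log(Kn)+(6T+4)\log q=(t+1)\log n+O(t\log K),
\end{equation*}
where we used $q\le2(Q+2)^2$.

Goodness and the four constraints can be checked in time polynomial in $n$. The decoder tries the $n^{O(t)}$ choices of an admissible set and of the deleted values, and returns the only codeword that it finds.
\end{IEEEproof}

\section{$^{\le}s$-BUD permutation codes}\label{Sec:burst}

For bursts we take $t=s$. Write $\bs$ column by column into an array with $s$ rows, where the last column may be incomplete. The weight below makes (\ref{eq:sum}) a constraint on the alternating sum of each row.

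\begin{construction}\label{con:burst}
Let $\boldsymbol{e}_1,\ldots,\boldsymbol{e}_s$ be the unit vectors of $\mathbb{Z}^s$. For $k\ge0$ and $i\in[s]$, put $\bh_1(ks+i)=(-1)^k\boldsymbol{e}_i$. Define $\mathcal{C}^1_s=\mathcal{C}(\bh_1;\boldsymbol{a},\boldsymbol{b},\boldsymbol{c},\boldsymbol{d})$, with $t=s$ and $\Lambda=1$.
\end{construction}

\begin{example}
For $s=2$, the permutation of Example \ref{ex:del} has rows $(4,1,3,2)$ and $(7,6,8,5)$. The sum in (\ref{eq:sum}) is $(4-1+3-2,\ 7-6+8-5)=(4,4)$.
\end{example}

\begin{theorem}\label{thm:burst}
Let $s\le n^{1/21}$. The code $\mathcal{C}^1_s$ is an $^{\le}s$-BUD permutation code, and even an $(s,s)$-LUD permutation code. For some choice of the parameters, its redundancy is at most
\begin{equation*}
(s+1)\log n+O(s\log s+s\log\log n),
\end{equation*}
with an absolute implied constant. For fixed $s$, it can be decoded in polynomial time.
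\end{theorem}

\begin{IEEEproof}
Condition (W1) is clear. The elements of an admissible set $I$ lie in distinct rows, so $\|\sum_{j\in I}d_j\bh_1(j)\|=\max_{j\in I}|d_j|$, which gives (W2). Also $K=100s\lceil\log n\rceil\le n^{1/20}$ for large $n$. Now apply Theorem \ref{thm:general}.
\end{IEEEproof}

\section{$(t,s)$-LUD permutation codes}\label{Sec:local}

The code $\mathcal{C}^1_s$ spends $\log n$ bits on each of the $s$ rows. When at most $t$ rows lose an entry, $t$ linear combinations of the row sums are enough.

\begin{construction}\label{con:local}
For $k\ge0$ and $i\in[s]$, put $\bh_2(ks+i)=(-1)^k(1,i,\ldots,i^{t-1})$. Define $\mathcal{C}^2_{t,s}=\mathcal{C}(\bh_2;\boldsymbol{a},\boldsymbol{b},\boldsymbol{c},\boldsymbol{d})$, with $\Lambda=(s+1)^{t-1}$.
\end{construction}

\begin{theorem}\label{thm:local}
Let $(s+1)^t\le n^{1/21}$. The code $\mathcal{C}^2_{t,s}$ is a $(t,s)$-LUD permutation code. For some choice of the parameters, its redundancy is at most
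\begin{equation*}
(t+1)\log n+O\big(t^2\log(s+1)+t\log\log n\big),
\end{equation*}
with an absolute implied constant. For fixed $t$, it can be decoded in polynomial time.
\end{theorem}

\begin{IEEEproof}
Again (W1) is clear. Let $I$ be admissible, and let $i_j\in[s]$ be the row of $j\in I$. These rows are distinct. For $x\in I$, consider
\begin{equation*}
g(z)=\prod_{j\in I\setminus\{x\}}(z-i_j).
\end{equation*}
This polynomial has degree at most $t-1$, and the absolute values of its coefficients add up to at most $(s+1)^{t-1}=\Lambda$. The inner product of its coefficient vector with $\sum_{j\in I}d_j\bh_2(j)$ is $\pm d_xg(i_x)$. Since $g(i_x)$ is a nonzero integer, $|d_x|\le\Lambda\|\sum_{j\in I}d_j\bh_2(j)\|$. This is (W2).

Finally, $K\le100(s+1)^t\lceil\log n\rceil\le n^{1/20}$ for large $n$, and $\log K=O(t\log(s+1)+\log\log n)$. Now apply Theorem \ref{thm:general}.
\end{IEEEproof}

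For erasures we have $I=I'$, and this set lies in a block without any help from Step 1. Omitting $\Cloc$ saves $\log(54n)$ bits. Conversely, a code correcting $t$ unstable erasures at given coordinates has at most $(n-t)!$ codewords. We obtain the following.

\begin{corollary}
For fixed $t$ and $(s+1)^t\le n^{1/21}$, the least redundancy of a permutation code correcting $(t,s)$-localized unstable erasures is $t\log n+O(\log s+\log\log n)$.
\end{corollary}

\section{A sphere-packing bound for unstable deletions}\label{Sec:bound}

We now show that the leading terms above cannot be lowered. The argument is the usual one of discarding the words with small error balls, and its case $t=1$ is known from \cite{Gabrys}.

Let $N$ be the number of admissible sets of size exactly $t$. Each is a translate of one of the $\binom{s-1}{t-1}$ \emph{shapes}, that is, the $t$-subsets of $[0,s-1]$ containing $0$. A shape with largest element $\delta$ has $n-\delta$ translates in $[n]$, and the average of $\delta$ over the shapes is $(t-1)s/t$. Hence
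\begin{equation}\label{eq:N}
N=\binom{s-1}{t-1}\Big(n-\frac{(t-1)s}{t}\Big)\ge\binom{s-1}{t-1}\frac nt.
\end{equation}

\begin{theorem}\label{thm:bound}
Let $t\le n^{1/5}$ and $t\le s\le n$. Suppose that $\bs\ominus I\ne\bs'\ominus I'$ for all distinct $\bs,\bs'\in\mathcal{C}$ and all admissible $I,I'$ of size exactly $t$. Then
\begin{equation*}
|\mathcal{C}|\le(1+o(1))\frac{(n-t)!}{N},
\end{equation*}
and the redundancy of $\mathcal{C}$ is at least $t\log n+\log N-o(1)$.
\end{theorem}

\begin{IEEEproof}
Call a coordinate $j$ \emph{exceptional} for $\bs$ if $|\sigma_j-\sigma_k|\le t$ for some $k\in[j+1,j+t]\cap[n]$.

Suppose $\bs\ominus I=\bs\ominus I'$ for distinct $t$-sets $I,I'$. Let $i$ be the least element of their symmetric difference, say $i\in I\setminus I'$. Let $k$ be the first coordinate after $i$ that is not in $I$. Such a $k$ exists since $|I|=|I'|$, and $k\le i+t$. The entry $\sigma_i$ under $I'$ and the entry $\sigma_k$ under $I$ land on the same coordinate of the output. If its value is $v$, then $\sigma_i,\sigma_k\in[v,v+t]$, so $i$ is exceptional. Thus distinct $t$-sets without exceptional coordinates give distinct outputs.

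Let $m=\lceil\sqrt n\rceil$. A coordinate lies in at most $t$ translates of each shape. By (\ref{eq:N}), a permutation with fewer than $m$ exceptional coordinates therefore has at least $(1-mt^2/n)N=(1-o(1))N$ distinct outputs in $S_{n-t}$. So $\mathcal{C}$ contains at most $(1+o(1))(n-t)!/N$ such permutations.

To count the other permutations, choose $\sigma_n,\sigma_{n-1},\ldots,\sigma_1$ in this order. There are $j$ choices for $\sigma_j$, and at most $2t^2$ of them make $j$ exceptional. The number of permutations with at least $m$ exceptional coordinates is thus at most
\begin{equation*}
n!\sum_{J\subseteq[n],\,|J|=m}\ \prod_{j\in J}\frac{2t^2}{j}\le n!\,\frac{\big(2t^2(1+\ln n)\big)^m}{m!}\le n!\,2^{-\sqrt n}.
\end{equation*}
This is negligible compared with $(n-t)!/N\ge n!/n^{2t}$. The bound on the redundancy follows since $n!/(n-t)!=(1-o(1))n^t$.
\end{IEEEproof}

For $t=s$, the admissible sets of size $s$ are exactly the bursts of length $s$, so Theorem \ref{thm:bound} applies to $^{\le}s$-BUD permutation codes. Together with Theorem \ref{thm:burst}, it gives the following.

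\begin{corollary}
For $s\le n^{1/21}$, the least redundancy $R$ of an $^{\le}s$-BUD permutation code satisfies
\begin{equation*}
(s+1)\log n-o(1)\le R\le(s+1)\log n+O(s\log s+s\log\log n).
\end{equation*}
In particular, $R=(1+o(1))(s+1)\log n$ whenever $s=n^{o(1)}$.
\end{corollary}

\begin{corollary}
Fix $t$. For all $s\in[t,n]$, the least redundancy $R$ of a $(t,s)$-LUD permutation code satisfies
\begin{equation*}
(t-1)\log s-O(1)\le R-(t+1)\log n\le O(\log s+\log\log n).
\end{equation*}
In particular, $R=(t+1)\log n+\Theta(\log s)$ when $t\ge2$ and $s\ge\log n$.
\end{corollary}

\begin{IEEEproof}
The lower bound follows from Theorem \ref{thm:bound} and (\ref{eq:N}). The upper bound is Theorem \ref{thm:local} if $(s+1)^t\le n^{1/21}$. Otherwise $\log n=O(\log s)$, and it follows from (\ref{eq:greedy}).
\end{IEEEproof}

\begin{remark}
For $s=n$ and fixed $t$, Theorem \ref{thm:bound} shows that a code correcting $t$ unstable deletions at arbitrary coordinates has at most $(t!+o(1))\,n!/n^{2t}$ codewords. This sharpens the upper bound $O(n!/n^t)$ stated in \cite{Wu}.
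\end{remark}

\section{Conclusion}\label{Sec:concl}

We have determined the leading term of the optimal redundancy for burst and localized unstable deletions in permutations. It is $\log n$ bits for the location of the error and $\log n$ bits for each lost value. The construction carries the rank projection of \cite{SZG} over to the unstable model by ranking against a distant frame, and retrieves the lost values from alternating row sums.

We have not determined whether the term $O(\log\log n)$ is necessary for fixed $s\ge2$. Our parameters are chosen by averaging, and we do not give an efficient encoder. Multi-permutations are not treated here. For $t\ge2$ unstable deletions at arbitrary coordinates, the coefficient of $\log n$ lies between $2t$ and $3t$, and its value remains open.

\end{document}
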